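\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bz}{\dot{B}^{1/p}_{p,1}}
\newcommand{\Bo}{\dot{B}^{1/p+1}_{p,1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of global well-posedness for the critical Burgers equation in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Miao and Wu that
$\partial_t u+u\partial_x u+\Lambda u=0$ is globally well posed in $\Bz(\R)$
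for every $p\in[1,\infty)$. The flux $\frac12u^2+\cH u$ obeys the maximum
principle, so the Hilbert transform $\cH u$ stays bounded. Together with
Oleinik's inequality, this gives a logarithmic modulus of continuity. A single
Littlewood--Paley estimate then yields both global regularity and existence
for critical data.
\end{abstract}

2020 Mathematics Subject Classification: 35R11, 35B65, 35Q35

Key words and phrases: Burgers equation; Hilbert transform; Oleinik inequality;
Maximum principle; Besov spaces

\section{Introduction}

The fractional Burgers equation on the line is
\[
 \partial_t u+u\partial_x u+\Lambda^{\alpha}u=0,\qquad 0<\alpha\le2,
\]
where $u$ is real valued and $\Lambda^\alpha$ is the Fourier multiplier with
symbol $|\xi|^\alpha$. Smooth data can produce shocks when $\alpha<1$, but not
when $\alpha\ge1$; see \cite{ADV,DDL,KNS}. Our subject is the borderline problem
\begin{equation}\label{eq:B}
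 \begin{cases}
  \partial_t u+u\partial_x u+\Lambda u=0,\\
  u(x,0)=u_0(x).
 \end{cases}
\end{equation}
It is invariant under $u(x,t)\mapsto u(\lambda x,\lambda t)$, and the spaces
$\Bz(\R)$ are critical for this scaling. We give a new proof of the main
theorem of Miao and Wu \cite[Theorem 1.1]{MW}.

\begin{theorem}\label{thm:main}
For every $p\in[1,\infty)$ and every $u_0\in\Bz(\R)$, problem \eqref{eq:B} has
exactly one solution
\[
 u\in\cC\big([0,\infty);\Bz\big)\cap L^1_{loc}\big([0,\infty);\Bo\big).
\]
\end{theorem}

\begin{remark}
The proof in \cite{MW} has a local half and a global half. The local half
establishes existence, smoothing and a blow-up criterion in the critical space.
It rests on a general transport-diffusion estimate, proved with Lagrangian
coordinates and paraproducts. Iwabuchi \cite{Iw} later gave a local theory in
larger spaces, based on a frequency localized maximum principle, and took
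global regularity from earlier work.

The global half of \cite{MW} propagates a specially constructed modulus of
continuity, following \cite{KNV,KNS}. Global regularity can also be proved by
De Giorgi iteration \cite{ChCz}, by iterating an oscillation lemma \cite{Si},
or by nonlinear lower bounds for $\Lambda$ \cite{CV,CTV}. The last method is the
shortest we know of, and Caselli \cite{Ca} has recently streamlined it for the
quasi-geostrophic equation. It first applies a nonlinear maximum principle to
weighted increments, as functions of two space variables, and then a second one
to the gradient. To reach Theorem \ref{thm:main} in this way, one must still add
the local half.
\end{remark}

Our starting point is that \eqref{eq:B} is a conservation law
$\partial_tu+\partial_xF=0$ whose flux
\[
 F=\tfrac12u^2+\cH u
\]
solves the same linear transport-diffusion equation as $u$. Here $\cH$ is the
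Hilbert transform. Consequently $\cH u$ remains bounded. The Hilbert transform
of a jump has a logarithmic singularity, so this bound should exclude shocks.
The next result makes that precise. Smooth solutions are specified in
Definition \ref{def:smooth}.

\begin{theorem}\label{thm:log}
Let $u$ be a smooth solution of \eqref{eq:B} on $[0,T)$, and let
$A\ge\|\cH u_0\|_\infty+\|u_0\|_\infty^2$. Then
\begin{equation}\label{eq:log}
 |u(x+r,t)-u(x,t)|\le\frac{\pi(1+2A)}{\log(t/r)},
 \qquad x\in\R,\quad 0<r<t<T.
\end{equation}
\end{theorem}

The proof consists of the ordinary maximum principle and one convolution
identity. It needs no barrier, doubling of variables, nonlinear lower bound or
iteration over scales.

The other ingredient is Proposition \ref{prop:besov}, which controls both norms
in Theorem \ref{thm:main} as soon as $u$ has small oscillation on short
intervals. It is valid down to $t=0$, so we can pass directly from smooth data
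to critical data. Neither a separate local theory in $\Bz$ nor a smoothing
estimate is needed, and the general linear estimate \cite[Theorem 1.2]{MW} plays
no role. Only textbook facts are used without proof.

\begin{remark}
Several ideas below come from earlier work. If $u=\partial_x\phi$ with
$\partial_t\phi+\frac12(\partial_x\phi)^2+\Lambda\phi=0$, then
$F=-\partial_t\phi$. Bounds on the time derivative and semiconcavity bounds are
standard for Hamilton--Jacobi equations, and Oleinik's inequality for the
fractional Burgers equation is in \cite{AA}. The closest precedent we know for
Theorem \ref{thm:log} concerns the parabolic fractional obstacle problem, where
Caffarelli and Figalli \cite[Section 3]{CF} obtain $C^1$ regularity from
semiconvexity and a bound on the fractional Laplacian. We have not seen this
mechanism used for \eqref{eq:B}.

That small oscillation implies regularity is the ``only small shocks''
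principle of Constantin and Vicol \cite{CV}. Proposition \ref{prop:besov} is a
version of it in the critical Besov norm, and its proof writes the commutator
in the manner of \cite{CET}. Lemma \ref{lem:diss} is a known generalized
Bernstein inequality \cite{CMZ,Li}. We prove it by Li's idea \cite{Li} of
subtracting a low-frequency kernel while preserving positivity.
\end{remark}

Section 2 collects the elementary tools. Theorem \ref{thm:log} is proved in
Section 3, the Besov estimate in Section 4, and Theorem \ref{thm:main} in
Section 5. The appendix recalls the classical construction of local solutions
for smooth data.

\paragraph{Notation:}
We write $\|\cdot\|_r$ for the norm of $L^r(\R)$, $\mathcal S$ for the Schwartz
class, and $\cC_0$ for the continuous functions that vanish at infinity. The
operator $\cH$ has symbol $-i\sgn\xi$, so that
\[
 \cH\partial_x=\Lambda,\qquad \Lambda\cH=-\partial_x.
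\]
The value of $C$ may change from line to line.

\section{Preliminaries}

Fix a real, even, smooth function $\chi$ that equals $1$ on
$[-\frac34,\frac34]$ and is supported in $[-\frac43,\frac43]$. For $q\in\Z$ put
\[
 \dot S_q=\chi(2^{-q}D),\qquad \dot\Delta_q=\dot S_{q+1}-\dot S_q.
\]
These operators are convolutions with $g_q=2^qg(2^q\cdot)$ and
$h_q=2^qh(2^q\cdot)$ respectively, where $g,h\in\mathcal S$ and $\int g=1$. The
symbol of $\dot\Delta_q$ vanishes for $|\xi|\le\frac34 2^q$.

\begin{definition}
A tempered distribution $f$ belongs to $\dot B^s_{p,1}$ if $\dot S_qf\to0$ in
$\mathcal S'$ as $q\to-\infty$ and
\[
 \|f\|_{\dot B^s_{p,1}}:=\sum_{q\in\Z}2^{qs}\|\dot\Delta_qf\|_p<\infty.
\]
\end{definition}

We use the following standard facts for $1\le p<\infty$; see
\cite[Chapter 2]{BCD}. The space $\Bz$ is a Banach space contained in $\cC_0$,
multiplication is continuous on it, and $\mathcal S$ is dense in it. Bernstein's
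inequalities give
\begin{equation}\label{eq:emb}
 \begin{gathered}
 \|f\|_\infty+\|\cH f\|_\infty\le C\|f\|_{\Bz},\\
 \|\partial_xf\|_{\Bz}+\|\Lambda f\|_{\Bz}\le C\|f\|_{\Bo}.
 \end{gathered}
\end{equation}
The usual formula
\begin{equation}\label{eq:Lambda}
 \Lambda f(x)=\int_\R\frac{2f(x)-f(x+y)-f(x-y)}{2\pi y^2}\dd y
\end{equation}
holds for all $f\in\Bz\cap\Bo$. Indeed, for the block $\dot\Delta_qf$ the
numerator is bounded by $C\min(1,4^qy^2)\|\dot\Delta_qf\|_\infty$, so the
formula can be summed over $q$.

The first lemma is the ordinary maximum principle (cf.\ \cite{CC}).

\begin{lemma}\label{lem:max}
Let $w\in W^{1,1}(0,T;\cC_0)$, with $w(t)\in\Bz\cap\Bo$ for a.e.\ $t$. Suppose
that
\[
 \partial_tw+v\partial_xw+\Lambda w=cw,\qquad v,c\in L^1(0,T;\cC_0).
\]
Then
\begin{equation}\label{eq:max}
 \|w(t)\|_\infty\le\|w(0)\|_\infty\exp\int_0^t\|c(s)\|_\infty\dd s.
\end{equation}
If $c=-w$, then also $w(x,t)\le1/t$.
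\end{lemma}

\begin{proof}
The function $M(t)=\sup_xw(x,t)\ge0$ is absolutely continuous. For a.e.\ $t$,
both $M$ and $w$ are differentiable at $t$ and the equation holds in $\cC_0$.
If $M(t)=0$ at such a time, then $M'(t)=0$. Otherwise the supremum is attained
at some $x$, where $\partial_xw=0$ and, by \eqref{eq:Lambda}, $\Lambda w\ge0$.
The nonnegative function $s\mapsto M(s)-w(x,s)$ vanishes at $s=t$, so
\[
 M'(t)=\partial_tw(x,t)\le c(x,t)M(t).
\]
Gronwall's inequality, applied for $w$ and for $-w$, gives \eqref{eq:max}. If
$c=-w$, we get $(tM)'\le M(1-tM)$ a.e. Thus $tM$ starts at $0$ and cannot
increase while it exceeds $1$, whence $tM\le1$.
\end{proof}

For $0\ne f\in L^p$ put $f^*=\sgn(f)|f|^{p-1}/\|f\|_p^{p-1}$, which means
$\sgn f$ when $p=1$. Then $\|f^*\|_{p'}=1$ and $\int ff^*=\|f\|_p$.

\begin{lemma}\label{lem:diss}
Let $1\le p<\infty$, $v\in L^p$ and $f=\dot\Delta_qv\ne0$. Then
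\[
 \int_\R f^*\Lambda f\dd x\ge\tfrac38\,2^q\|f\|_p.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
 I(y):=\int_\R\big(2f(x)-f(x+y)-f(x-y)\big)f^*(x)\dd x\ge0.
\]
Let $\lambda=\frac342^q$. The Fej\'er kernel
$\Phi(y)=\sin^2(\lambda y/2)/(\pi y^2)$ has Fourier transform
$\frac12(\lambda-|\xi|)_+$. Hence $\int\Phi=\lambda/2$ and $\Phi*h_q=0$, so that
$\Phi*f=0$. Since $\Phi(y)\le1/(\pi y^2)$, formula \eqref{eq:Lambda} gives
\[
 \int f^*\Lambda f\dd x=\int\frac{I(y)}{2\pi y^2}\dd y
 \ge\frac12\int\Phi(y)I(y)\dd y=\frac\lambda2\|f\|_p.\qedhere
\]
\end{proof}

\begin{definition}\label{def:smooth}
A solution of \eqref{eq:B} is \emph{smooth} on $[0,T)$ if it belongs to
$\cC^1([0,T);H^k)\cap\cC([0,T);W^{k,1})$ for every $k\in\mathbb N$.
\end{definition}

Such a solution is continuous in time with values in every $W^{k,p}$, hence in
$\dot B^s_{p,1}$ for every $s>0$. By the equation, its dyadic blocks belong to
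$\cC^1([0,T);L^p)$. The last lemma is the classical local existence result. Its
proof, given in the appendix, is the same as for the inviscid equation.

\begin{lemma}\label{lem:local}
For $u_0\in\mathcal S$ there are $T^*\in(0,\infty]$ and a smooth solution on
$[0,T^*)$ such that either $T^*=\infty$ or
$\int_0^{T^*}\|\partial_xu\|_\infty\dd t=\infty$.
\end{lemma}

\section{Proof of Theorem \ref{thm:log}}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $F=\frac12u^2+\cH u$. Since $\partial_tu=-\partial_xF$, we have
\[
 \partial_tF=u\partial_tu+\cH\partial_tu=-u\partial_xF-\Lambda F.
\]
Writing $\mathcal L=\partial_t+u\partial_x+\Lambda$, we therefore have
\[
 \mathcal Lu=0,\qquad\mathcal LF=0,\qquad
 \mathcal L(\partial_xu)=-(\partial_xu)^2.
\]
The functions $u$, $F$ and $\partial_xu$ lie in $\cC^1([0,T);H^k)$ for all $k$,
so Lemma \ref{lem:max} applies to them with $p=2$. It gives
$\|u(t)\|_\infty\le\|u_0\|_\infty$, $\|F(t)\|_\infty\le\|F(0)\|_\infty$ and
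$\partial_xu\le1/t$. Fix $t>0$ and omit it from the arguments. We have shown
that
\[
 \|\cH u\|_\infty\le A,\qquad \mu:=\frac1t-\partial_xu\ge0.
\]

The operator $e^{-s\Lambda}$ is convolution with the Poisson kernel
$P_s(y)=\frac{s}{\pi(s^2+y^2)}$, which is positive and has integral $1$. Put
\[
 G(y)=\int_0^tP_s(y)\dd s=\frac1{2\pi}\log\Big(1+\frac{t^2}{y^2}\Big).
\]
Since $\int G=t$ and $-\partial_xu=\Lambda\cH u$,
\[
 G*\mu=1+\int_0^te^{-s\Lambda}\Lambda\cH u\dd s
 =1+\cH u-P_t*\cH u\le1+2A.
\]
Both $G$ and $\mu$ are nonnegative, and $G(y)\ge\frac1\pi\log(t/r)$ for
$|y|\le r$. Therefore
\[
 0\le\frac rt-\big(u(x+r)-u(x)\big)=\int_x^{x+r}\mu(y)\dd y
 \le\frac{\pi(1+2A)}{\log(t/r)}.
\]
As $0<r/t\le1/\log(t/r)$, this proves \eqref{eq:log}.
\end{proof}

We shall use the theorem in the following form. Given $\eps,\tau>0$, let
$\ell=\tau e^{-\pi(1+2A)/\eps}$. For $t\ge\tau$, the oscillation of $u(t)$ on an
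interval of length at most $\ell$ is at most $\eps$. The interval between $x$
and $y$ splits into at most $1+|x-y|/\ell$ such intervals, so
\begin{equation}\label{eq:late}
 |u(x,t)-u(y,t)|\le\eps+\frac\eps\ell|x-y|,\qquad\tau\le t<T.
\end{equation}

\section{A priori estimate in Besov spaces}

\begin{proposition}\label{prop:besov}
There is an absolute constant $\eps>0$ with the following property. Let
$L\ge0$, and let $u$ be a smooth solution on $[0,T)$ such that
\begin{equation}\label{eq:osc}
 |u(x,t)-u(y,t)|\le\eps+L|x-y|,\qquad x,y\in\R,\quad0\le t<T.
\end{equation}
Then for $1\le p<\infty$ and $0\le t<T$,
\begin{equation}\label{eq:besov}
 \|u(t)\|_{\Bz}+\frac14\int_0^t\|u(s)\|_{\Bo}\dd s
 \le e^{C_pLt}\|u_0\|_{\Bz},
\end{equation}
where $C_p$ depends only on $p$.
\end{proposition}

\begin{proof}
The constants $C$ and $C_1$ in this proof depend only on $\chi$. We choose
$\eps$ in Step 3.

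\medskip
\textbf{Step 1}: the equation for one block.

Write $u_j=\dot\Delta_ju$. Fix $q$ and split $u=a+b$, where
\[
 a=\dot S_{q-2}u,\qquad b=\sum_{j\ge q-2}u_j.
\]
We have
\begin{align*}
 \partial_xa(x)&=\int g_{q-2}'(y)\big(u(x-y)-u(x)\big)\dd y,\\
 b(x)&=\int g_{q-2}(y)\big(u(x)-u(x-y)\big)\dd y,
\end{align*}
so \eqref{eq:osc} implies
\begin{equation}\label{eq:ab}
 \|\partial_xa\|_\infty+2^q\|b\|_\infty\le C(\eps2^q+L).
\end{equation}
The spectrum of $a$ lies in $|\xi|\le\frac132^q$, and that of $a^2$ in
$|\xi|\le\frac232^q$. Thus $\dot\Delta_qa=\dot\Delta_q(a^2)=0$, which gives
\[
 \partial_xu_q=h_q'*b,\qquad
 \dot\Delta_q(u\partial_xu)=h_q'*\big(ab+\tfrac12b^2\big).
\]
It follows that
\begin{equation}\label{eq:block}
 \partial_tu_q+a\partial_xu_q+\Lambda u_q=R_q,
\end{equation}
where
\[
 R_q(x)=\int h_q'(y)\Big(a(x)-a(x-y)-\tfrac12b(x-y)\Big)b(x-y)\dd y.
\]
Since $\|yh_q'\|_1\le C$ and $\|h_q'\|_1\le C2^q$, Minkowski's inequality yields
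\begin{equation}\label{eq:R}
 \|R_q\|_p\le C\big(\|\partial_xa\|_\infty+2^q\|b\|_\infty\big)\|b\|_p.
\end{equation}

\medskip
\textbf{Step 2}: the $L^p$ estimate.

The function $t\mapsto\|u_q(t)\|_p$ is locally Lipschitz. We claim that at every
$t>0$ where it is differentiable,
\begin{equation}\label{eq:ode}
 \frac{\mathrm d}{\mathrm dt}\|u_q\|_p+\frac38\,2^q\|u_q\|_p
 \le C_1(\eps2^q+L)\sum_{j\ge q-2}\|u_j\|_p.
\end{equation}
If $u_q(t)=0$, the left side is zero. Otherwise the derivative equals
$\int u_q^*\,\partial_tu_q$, because the nonnegative function
$s\mapsto\|u_q(s)\|_p-\int u_q(s)\,u_q(t)^*$ vanishes at $s=t$. Since
$|u_q|^p\in W^{1,1}$, also for $p=1$, integration by parts gives
\[
 -\int u_q^*\,a\,\partial_xu_q\dd x
 =\frac1p\|u_q\|_p^{1-p}\int\partial_xa\,|u_q|^p\dd x
 \le\|\partial_xa\|_\infty\|u_q\|_p.
\]
Now integrate \eqref{eq:block} against $u_q^*$. Lemma \ref{lem:diss},
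\eqref{eq:ab} and \eqref{eq:R} give \eqref{eq:ode}.

\medskip
\textbf{Step 3}: summation.

For $\sigma>0$ we have $\sum_{q\le j+2}2^{q\sigma}=\gamma(\sigma)2^{j\sigma}$
with $\gamma(\sigma)=4^\sigma/(1-2^{-\sigma})$, and $\gamma(1+1/p)\le32$.
Integrate \eqref{eq:ode} in time, multiply by $2^{q/p}$ and sum over $q$:
\begin{multline*}
 \|u(t)\|_{\Bz}+\frac38\int_0^t\|u\|_{\Bo}\dd s\\
 \le\|u_0\|_{\Bz}+32C_1\eps\int_0^t\|u\|_{\Bo}\dd s
 +C_1\gamma(1/p)L\int_0^t\|u\|_{\Bz}\dd s.
\end{multline*}
All terms are finite because $u$ is smooth. Take $\eps=1/(256C_1)$ and absorb
the middle term of the right side into the left side. Gronwall's inequality
gives \eqref{eq:besov} with $C_p=C_1\gamma(1/p)$.
\end{proof}

\section{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps$ be the constant of Proposition \ref{prop:besov}.

\medskip
\textbf{Step 1}: stability and uniqueness.

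Let $u$ and $v$ be distributional solutions in the class of the theorem. By
\eqref{eq:emb} and the equation, their time derivatives belong to
$L^1(0,T;\cC_0)$ for every finite $T$. The difference $w=u-v$ satisfies
$\partial_tw+u\partial_xw+\Lambda w=-(\partial_xv)w$. By Lemma \ref{lem:max},
\begin{equation}\label{eq:stab}
 \|u(t)-v(t)\|_\infty\le\|u(0)-v(0)\|_\infty
 \exp\int_0^t\|\partial_xv\|_\infty\dd s.
\end{equation}
The integral is finite by \eqref{eq:emb}, and uniqueness follows.

\medskip
\textbf{Step 2}: smooth data.

Consider the solution given by Lemma \ref{lem:local} for a Schwartz datum, and
suppose that $T^*<\infty$. For $L$ large enough, \eqref{eq:osc} holds on
$[0,T^*/2]$ by smoothness and on $[T^*/2,T^*)$ by \eqref{eq:late}. Then
\eqref{eq:besov} and \eqref{eq:emb} give
$\int_0^{T^*}\|\partial_xu\|_\infty\dd t<\infty$, a contradiction. Hence
$T^*=\infty$.

\medskip
\textbf{Step 3}: uniform bounds.

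Given $u_0\in\Bz$, choose $u_0^n\in\mathcal S$ converging to $u_0$ in $\Bz$, and
let $u^n$ be the corresponding global smooth solutions. By \eqref{eq:emb}, one
constant $A$ serves for all of them in Theorem \ref{thm:log}, and we can fix $m$
such that $\|u_0^n-u_0^m\|_\infty\le\eps/4$ for $n\ge m$. Choose $\tau>0$ with
\[
 \int_0^\tau\|\partial_xu^m\|_\infty\dd t\le\log2.
\]
For $n\ge m$ and $t\le\tau$, estimate \eqref{eq:stab} gives
$\|u^n(t)-u^m(t)\|_\infty\le\eps/2$, and hence
\[
 |u^n(x,t)-u^n(y,t)|\le\eps+|x-y|\sup_{s\le\tau}\|\partial_xu^m(s)\|_\infty.
\]
For $t\ge\tau$ we have \eqref{eq:late}, with $\ell$ independent of $n$. Thus all
$u^n$ with $n\ge m$ satisfy \eqref{eq:osc} on $[0,\infty)$ with the same $L$.
Proposition \ref{prop:besov} gives
\begin{equation}\label{eq:unif}
 \|u^n(t)\|_{\Bz}+\frac14\int_0^t\|u^n\|_{\Bo}\dd s
 \le e^{C_pLt}\|u_0^n\|_{\Bz},\qquad t\ge0.
\end{equation}

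\medskip
\textbf{Step 4}: convergence.

Let $T<\infty$. By \eqref{eq:unif}, the integrals
$\int_0^T\|\partial_xu^n\|_\infty\dd t$ are bounded in $n$. So \eqref{eq:stab}
shows that $(u^n)$ is a Cauchy sequence in $\cC([0,T];\cC_0)$. Its limit $u$
satisfies $u(0)=u_0$ and
\[
 \partial_tu+\tfrac12\partial_x(u^2)+\Lambda u=0
\]
in distributions; for the last term we use that $\Lambda$ maps test functions
into $L^1$. Since $u(t)\in\cC_0$, we have $\dot S_qu(t)\to0$ as $q\to-\infty$.
Each block $\dot\Delta_qu^n$ converges uniformly to $\dot\Delta_qu$, so Fatou's
lemma turns \eqref{eq:unif} into \eqref{eq:besov} for $u$. In particular,
\[
 u\in L^\infty(0,T;\Bz)\cap L^1(0,T;\Bo).
\]
Finally, \eqref{eq:emb} and the continuity of multiplication on $\Bz$ give
\[
 \partial_tu=-u\partial_xu-\Lambda u\in L^1(0,T;\Bz).
\]
Hence $u(t)=u_0+\int_0^t\partial_su\dd s$ is continuous with values in $\Bz$.
Since $T$ is arbitrary, the proof is complete.
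\end{proof}

\section{Appendix -- Smooth solutions}

We prove Lemma \ref{lem:local} by the usual energy method (cf.\
\cite[Chapter 3]{MB}). Let $u_0\in\bigcap_kH^k$, and let $J_n$ be the orthogonal
projection of $L^2$ onto the frequencies $|\xi|\le n$. The problem
\[
 \partial_tv+J_n(v\partial_xv)+\Lambda v=0,\qquad v(0)=J_nu_0,
\]
is an ordinary differential equation in $J_nL^2$. Its solution $v=v_n$ is
global because $\|v\|_2$ does not increase. For $k\ge1$, Leibniz's rule,
integration by parts and $\Lambda\ge0$ give
\[
 \frac{\mathrm d}{\mathrm dt}\|\partial_x^kv\|_2^2
 \le C_k\sum_{j=1}^k\|\partial_x^jv\,\partial_x^{k+1-j}v\|_2\|\partial_x^kv\|_2
 \le C_k\|\partial_xv\|_\infty\|\partial_x^kv\|_2^2.
\]
The last step uses the Gagliardo--Nirenberg inequalities for $\partial_xv$.
Therefore
\begin{equation}\label{eq:energy}
 \frac{\mathrm d}{\mathrm dt}\|v\|_{H^k}^2
 \le C_k\|\partial_xv\|_\infty\|v\|_{H^k}^2.
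\end{equation}
Since $\|\partial_xv\|_\infty\le C\|v\|_{H^2}$, the case $k=2$ bounds $v_n$ in
$H^2$, uniformly in $n$, on an interval $[0,T_1]$ with
$T_1=c/(1+\|u_0\|_{H^2})$ and $c>0$ absolute. Then \eqref{eq:energy} bounds every
$H^k$ norm on the same interval.

The function $v_n$ solves the equation in \eqref{eq:B} up to the error
$(1-J_n)(v_n\partial_xv_n)$, which is $O(1/n)$ in $L^2$. The $L^2$ estimate for a
difference thus reads
\[
 \frac{\mathrm d}{\mathrm dt}\|v_n-v_m\|_2
 \le C\Big(\|v_n-v_m\|_2+\frac1n+\frac1m\Big),
\]
with $C$ depending on $u_0$. So $(v_n)$ converges in $\cC([0,T_1];L^2)$ and, by
interpolation, in every $\cC([0,T_1];H^k)$. The limit $u$ solves \eqref{eq:B},
hence belongs to $\cC^1([0,T_1];H^k)$ for all $k$, and it satisfies
\eqref{eq:energy} by the same computation.

Restart the construction to reach the successive times
\[
 T_{i+1}=T_i+\frac{c}{1+\|u(T_i)\|_{H^2}},
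\]
and let $T^*=\lim T_i$. If $T^*<\infty$, then $\|u(T_i)\|_{H^2}\to\infty$, and
\eqref{eq:energy} forces $\int_0^{T^*}\|\partial_xu\|_\infty\dd t=\infty$.

It remains to check the $W^{k,1}$ regularity when $u_0\in\mathcal S$. By the
Cauchy--Schwarz inequality, $u\partial_xu\in\cC([0,T^*);W^{k,1})$. The Poisson
semigroup is strongly continuous on $W^{k,1}$, so the formula
\[
 u(t)=e^{-t\Lambda}u_0-\int_0^te^{-(t-s)\Lambda}(u\partial_xu)(s)\dd s
\]
gives $u\in\cC([0,T^*);W^{k,1})$ for every $k$. \qed

\end{document}
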